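# The Gabriel spectrum of a cosilting heart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative noetherian ring. For every pure-injective cosilting object of $D(R)$, bounded or not, we determine the Gabriel spectrum of its heart and all its right mutations in terms of truncated local cohomology. We deduce a closed formula for the Gabriel dimension and a classification of the locally noetherian hearts. In an arbitrary compactly generated triangulated category we determine the topology after a right mutation, and show that mutation need not be open.

## 1. Introduction

The *Gabriel spectrum* $\operatorname{GSpec}\mathcal G$ of a Grothendieck category $\mathcal G$ is the set of isomorphism classes of its indecomposable injectives. For $x\in\mathcal G$ put $\sigma(x)=\{e:\operatorname{Hom}(x,e)\neq0\}$. The open sets are the sets $\sigma(\mathcal L)=\bigcup_{x\in\mathcal L}\sigma(x)$, for $\mathcal L$ a localising subcategory. Since $\sigma$ takes extensions and coproducts to unions, the open sets are exactly the sets $\sigma(x)$.

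In a compactly generated triangulated category, pure-injective cosilting objects correspond to nondegenerate smashing t-structures with Grothendieck heart [AMV, Thm. 3.6]. Let $\mathcal H$ be such a heart and $(\mathcal T,\mathcal F)$ a hereditary torsion pair in it. The tilted t-structure, with heart $\mathcal H'=\mathcal F*\mathcal T[-1]$, is again of this kind if and only if the pair has *finite type*, meaning that $\mathcal F$ is closed under direct limits. The tilt is then called a *right mutation*, and there is a bijection $\Theta\colon\operatorname{GSpec}\mathcal H\to\operatorname{GSpec}\mathcal H'$ [ALSV, §4].

Let $R\ne0$ be commutative noetherian and $X=\operatorname{Spec}R$. A *perversity* is an order-preserving map $f\colon X\to\mathbb Z$. Put $V_n=\{f\ge n\}$ and $X_n=\{f=n\}$. By [AJS, Thm. 3.11], $f$ defines a t-structure $\tau_f$ on $D(R)$ as follows, where symbols without the subscript $f$ refer to the standard t-structure.

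* **(T1)** $x\in D_f^{\le0}$ if and only if $x_{\mathfrak p}\in D^{\le f(\mathfrak p)}$ for all $\mathfrak p$.
* **(T2)** $x\in D_f^{\ge0}$ if and only if $R\Gamma_{V_n}x\in D^{\ge n}$ for all $n$, if and only if $\operatorname{Hom}((R/\mathfrak p)[-n],x)=0$ whenever $n<f(\mathfrak p)$.

The $\tau_f$ are exactly the t-structures of the pure-injective cosilting objects of $D(R)$ [AJS, AMV, HN]. We write $\mathcal H_f$ for the heart.

### Previous results

The best results I know of are those of Hrbek, Pavon and Vitória [HPV].

* In general, $\Theta$ is a homeomorphism on $W=\sigma(\mathcal T)$ and on its complement $E$, provided $\mathcal F$ is cogenerated by indecomposable injectives. The whole new topology is determined if $\mathcal H/\mathcal T$ is semi-artinian, or if the pair is "strongly perfect", for instance perfect in a cotilting heart.
* For **bounded** $f$, the space $\operatorname{GSpec}\mathcal H_f$ is an Alexandrov space in canonical bijection with $X$, and right mutation is open. The topology is computed for two-term complexes, for truncated-slice filtrations, and in examples.
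* A locally noetherian category with the same **bounded** derived category as $\operatorname{Mod}R$ is equivalent to $\operatorname{Mod}R$.

Earlier, Pavon and Vitória [PV, §4] showed that hereditary torsion classes of $\mathcal H_f$ are determined by their supports. They identified those of finite type when $\tau_f$ is intermediate and restricts to $D^b(\operatorname{mod}R)$.

### New results

For $\varepsilon\in\{0,1\}$ and a prime $\mathfrak p$, define
$$N_0^\varepsilon(\mathfrak p)=R/\mathfrak p,\qquad N_j^\varepsilon(\mathfrak p)=\tau^{\ge j+\varepsilon}R\Gamma_{V_{f(\mathfrak p)+j}}N_{j-1}^\varepsilon(\mathfrak p)\quad(j\ge1),$$
and write
$$\mathfrak p\to_\varepsilon\mathfrak q\quad\text{if}\quad\mathfrak p\subseteq\mathfrak q\ \text{ and }\ N^\varepsilon_{f(\mathfrak q)-f(\mathfrak p)}(\mathfrak p)_{\mathfrak q}\neq0 .$$
A set $U\subseteq X$ is *$\varepsilon$-stable* if $\mathfrak p\in U$ and $\mathfrak p\to_\varepsilon\mathfrak q$ imply $\mathfrak q\in U$. Put $\operatorname{supp}x=\{\mathfrak p:x\otimes^Lk(\mathfrak p)\ne0\}$ and $\mathcal T_U=\{x\in\mathcal H_f:\operatorname{supp}x\subseteq U\}$.

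**Theorem 1.** *Let $f$ be any perversity.*

1. *$\mathcal H_f$ is semi-noetherian. Sending $\mathfrak p$ to the injective envelope of $k(\mathfrak p)[-f(\mathfrak p)]$ identifies $X$ with $\operatorname{GSpec}\mathcal H_f$. The localising subcategories are the $\mathcal T_U$ with $U$ open.*
2. *A set $U$ is open if and only if it is $1$-stable. Thus the closure order $\preceq$ is the transitive closure of $\to_1$.*
3. *A set $U$ is open with $\mathcal T_U$ of finite type if and only if it is $0$-stable. The right mutation at $\mathcal T_U$ is then $\tau_{f+1_U}$, where $1_U$ is the indicator function.*
4. *For every right mutation, $\Theta$ is the identity of $X$ and is an open map.*

Parts (1) and (4) remove the boundedness hypothesis from [HPV, Thm. B]. Parts (2) and (3) are new already for bounded $f$.

The topology is not determined by the poset $X$ and the function $f$ [HPV, §4.3]. Its dimension theory nevertheless is.

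**Theorem 2.** *The maximal length $h(\mathfrak q)$ of a chain $\mathfrak p_0\prec\dots\prec\mathfrak p_r=\mathfrak q$ is*
$$h(\mathfrak q)=\max_{\mathfrak p\subseteq\mathfrak q}\{\operatorname{ht}(\mathfrak q/\mathfrak p)-f(\mathfrak q)+f(\mathfrak p)\}.$$
*Consequently, reading infinite ordinals as $\infty$, the Gabriel dimension is*
$$\operatorname{Gdim}\mathcal H_f=\sup_{\mathfrak p\subseteq\mathfrak q}\{\operatorname{ht}(\mathfrak q/\mathfrak p)-f(\mathfrak q)+f(\mathfrak p)\}.$$

In particular, $\mathcal H_f$ is semi-artinian if and only if $f$ is strictly increasing. Together with Theorem 1, the formula also shows that a right mutation lowers a finite Gabriel dimension by $0$ or $1$.

Let $\operatorname{Mod}_VR$ denote the category of modules supported in $V$.

**Theorem 3.** *The following are equivalent.*

* (a) *$\mathcal H_f$ is locally noetherian.*
* (b) *Every hereditary torsion pair in $\mathcal H_f$ has finite type.*
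* (c) *$H^i_{V_{f(\mathfrak p)+1}}(R/\mathfrak p)_{\mathfrak q}=0$ for all $\mathfrak p\subseteq\mathfrak q$ and all $i\ge f(\mathfrak q)-f(\mathfrak p)$.*
* (d) *$\mathcal H_f\simeq\prod_n\operatorname{Mod}_{V_n}R/\operatorname{Mod}_{V_{n+1}}R$.*

*Moreover, a locally noetherian Grothendieck category whose unbounded derived category is triangle equivalent to $D(R)$ is equivalent to $\operatorname{Mod}R$.*

Finally, consider any right mutation in any compactly generated triangulated category. Let $Q\colon\mathcal H\to\mathcal H/\mathcal T\to\mathcal H$ be the quotient functor followed by its right adjoint. For $y\in\mathcal F$ put
$$\partial y=\bigcup\{\sigma(Qz/z): z\in\mathcal F\text{ is a quotient of }y\text{ in }\mathcal H\}\subseteq W.$$

**Theorem 4.** *Identify the two spectra by $\Theta$. The open sets of $\operatorname{GSpec}\mathcal H'$ are exactly the sets*
$$O\cup(\sigma(y)\cap E)\cup\partial y,$$
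*where $y\in\mathcal F$ and $O\subseteq W$ is open in $\operatorname{GSpec}\mathcal H$. In particular:*

1. *$\Theta$ is always a homeomorphism on $E$ and on $W$.*
2. *$\operatorname{GSpec}\mathcal H'$ is the topological disjoint union of $E$ and $W$ if and only if every $e\in E$ has a nonzero subobject $y$ with $\partial y=\emptyset$.*
3. *The condition in (2) holds if $\mathcal H/\mathcal T$ is semi-artinian, or if the pair is perfect, that is, $Q$ is exact.*

This contains [HPV, Thm. A(3),(4)] and removes the cotilting hypothesis there. Example 5.1 shows that in general $\Theta$ need not be open and that mutation can raise the Gabriel dimension.

The iterated truncations above are modelled on Deligne's formula for the intermediate extension [BBD]; see [AB] for the coherent setting.

## 2. The points of the spectrum

For specialisation-closed $V$, let $R\Gamma_Vx\to x\to L_Vx$ be the localisation triangle. Both functors preserve $D^{\ge n}$. Put $\Gamma_{\mathfrak p}x=R\Gamma_{V(\mathfrak p)}x_{\mathfrak p}$. We use the following standard facts [Ne, BIK, BS].

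* **(S1)** Only $0$ has empty support. The supports of $R\Gamma_Vx$, $L_Vx$ and $x_{\mathfrak p}$ are the intersections of $\operatorname{supp}x$ with $V$, $X\setminus V$ and $\{\mathfrak q:\mathfrak q\subseteq\mathfrak p\}$, respectively.
* **(S2)** If $\operatorname{supp}x\subseteq V$ and $\operatorname{supp}y\cap V=\emptyset$, then $\operatorname{Hom}(x,y)=0$.
* **(S3)** Every localising subcategory of $D(R)$ has the form $\{x:\operatorname{supp}x\subseteq U\}$ for a subset $U\subseteq X$.
* **(S4)** For every module $M$, we have $H^i_V(M)=0$ for $i>\dim\operatorname{Supp}M$. For $\mathfrak p\subseteq\mathfrak q$, the complex $\Gamma_{\mathfrak q}(R/\mathfrak p)$ has nonzero cohomology in degree $\operatorname{ht}(\mathfrak q/\mathfrak p)$.
* **(S5)** If the primes in $\operatorname{supp}x$ have bounded height, then $x$ is a finite iterated extension of coproducts of the objects $\Gamma_{\mathfrak p}x$, $\mathfrak p\in\operatorname{supp}x$.

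For (S5), filter $x$ by the $R\Gamma_{\{\operatorname{ht}\ge i\}}x$. If $z$ is the $i$-th graded piece, then $\bigoplus_{\operatorname{ht}\mathfrak p=i}R\Gamma_{V(\mathfrak p)}z\to z$ is an isomorphism, as one checks on residue fields.

Fix $f$ and write $\mathcal H=\mathcal H_f$. Since $R$ has finitely many minimal primes, $f$ is bounded below, and hence so are the complexes in $\mathcal H$. The next lemma is immediate from (T1), (T2) and (S1).

**Lemma 2.1.**

1. *Localisation at a prime is t-exact for $\tau_f$. Hence $\mathcal T_V$ is localising for every specialisation-closed $V$.*
2. *If $\operatorname{supp}x\subseteq X_a$, then $x\in D_f^{\ge0}$ if and only if $x\in D^{\ge a}$. If $\operatorname{supp}x\subseteq\{\mathfrak p\}$, then $x\in D_f^{\le0}$ if and only if $x\in D^{\le f(\mathfrak p)}$.*
3. *If $M$ is a module with $\operatorname{supp}M\subseteq X_a$, then $M[-a]\in\mathcal H$.*

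Put
$$s(\mathfrak p)=k(\mathfrak p)[-f(\mathfrak p)],\qquad P(\mathfrak p)=(R/\mathfrak p)[-f(\mathfrak p)],\qquad\Delta(\mathfrak p)=\tau_f^{\ge0}P(\mathfrak p).$$
Since $P(\mathfrak p)\in D_f^{\le0}$, both $s(\mathfrak p)$ and $\Delta(\mathfrak p)$ lie in $\mathcal T_{V(\mathfrak p)}$. There is a canonical map $\Delta(\mathfrak p)\to s(\mathfrak p)$. Applying Lemma 2.1 to $(R/\mathfrak p)_{\mathfrak q}\subseteq k(\mathfrak p)$ and its cokernel gives
$$\Delta(\mathfrak p)_{\mathfrak q}=P(\mathfrak p)_{\mathfrak q}\hookrightarrow s(\mathfrak p)\ \text{ in }\mathcal H,\qquad\text{if }\mathfrak p\subseteq\mathfrak q\text{ and }f(\mathfrak p)=f(\mathfrak q).\tag{2.1}$$

**Lemma 2.2.**

1. *If $0\ne y\subseteq s(\mathfrak p)$, then $y_{\mathfrak p}=s(\mathfrak p)$. Hence $s(\mathfrak p)$ is uniform, $\mathfrak p$ is the least element of $\operatorname{supp}y$, and $(s(\mathfrak p)/y)_{\mathfrak p}=0$.*
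2. *If $0\neq z\in\mathcal H$, then $\operatorname{Hom}(\Delta(\mathfrak q),z)\ne0$ for some $\mathfrak q\in\operatorname{supp}z$.*
3. *Every nonzero $x\in\mathcal H$ has a nonzero subobject that embeds in some $s(\mathfrak p)$.*

*Proof.* (1) Localise $0\to y\to s(\mathfrak p)\to s(\mathfrak p)/y\to0$ at $\mathfrak p$. The resulting terms are supported in $\{\mathfrak p\}$. By Lemma 2.1, we obtain a shift of an exact sequence of $R_{\mathfrak p}$-modules with simple middle term. The inclusion of $y$ factors through $y_{\mathfrak p}$, so $y_{\mathfrak p}\ne0$.

(2) Since $z\notin D_f^{\ge1}$, there is $n$ such that $Z=R\Gamma_{V_n}z\in D^{\ge n}$ has $H^nZ\neq0$. Let $\mathfrak q$ be an associated prime of $H^nZ$. Then $H^n\Gamma_{\mathfrak q}Z\ne0$, so $\mathfrak q\in V_n\cap\operatorname{supp}z$. Moreover
$$\operatorname{Hom}((R/\mathfrak q)[-n],z)=\operatorname{Hom}_R(R/\mathfrak q,H^nZ)\ne0.$$
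By (T2), $n=f(\mathfrak q)$, and this group is $\operatorname{Hom}(\Delta(\mathfrak q),z)$.

(3) Choose $\mathfrak p$ maximal such that there is a nonzero map $\Delta(\mathfrak p)\to x$, and let $y$ be its image. The kernel of $y\to y_{\mathfrak p}$ is supported in $V(\mathfrak p)\setminus\{\mathfrak p\}$, so it vanishes by (2) and maximality. Thus $y_{\mathfrak p}$ is a quotient of $\Delta(\mathfrak p)_{\mathfrak p}=s(\mathfrak p)$ that does not vanish at $\mathfrak p$. By (1), it equals $s(\mathfrak p)$. ∎

**Proof of Theorem 1(1).** By Lemma 2.2(1), the injective envelopes $E(\mathfrak p)$ of the $s(\mathfrak p)$ are indecomposable and pairwise non-isomorphic. By Lemma 2.2(3), there are no other indecomposable injectives.

The next step follows [PV, Prop. 4.1]. Let $\mathcal L\subseteq\mathcal H$ be localising. By (S3) there is a set $U$ such that, for $x\in D(R)$,
$$\operatorname{supp}x\subseteq U\iff H^i_fx\in\mathcal L\text{ for all }i.\tag{2.2}$$
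In particular $\mathcal L=\mathcal T_U$. If $\mathfrak p\in U$, then $s(\mathfrak p)\in\mathcal L$. If $\mathfrak p\notin U$, then $\operatorname{Hom}(\mathcal L,s(\mathfrak p))=0$ by extension of scalars to $k(\mathfrak p)$, and so $\operatorname{Hom}(\mathcal L,E(\mathfrak p))=0$. Hence $U=\sigma(\mathcal L)$.

It follows that **$\sigma(x)$ is the smallest open set containing $\operatorname{supp}x$**, for every $x\in\mathcal H$. In particular $\sigma(s(\mathfrak p))$ is the smallest neighbourhood of $\mathfrak p$. The open sets are therefore the upper sets of the closure order, which is given by $\mathfrak p\preceq\mathfrak q\iff\mathfrak q\in\sigma(s(\mathfrak p))$. Since $V(\mathfrak p)$ is open, $\mathfrak p\preceq\mathfrak q$ implies $\mathfrak p\subseteq\mathfrak q$.

Let $U$ be open. If $\mathfrak p$ is $\preceq$-maximal in $X\setminus U$, then all proper quotients of $s(\mathfrak p)$ lie in $\mathcal T_U$ by Lemma 2.2(1). So $s(\mathfrak p)$ becomes simple in $\mathcal H/\mathcal T_U$.

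Conversely, by Lemma 2.2(3), every simple object of $\mathcal H/\mathcal T_U$ is the image of a torsion-free $y\subseteq s(\mathfrak p)$ with $\mathfrak p\notin U$. A simple object maps nontrivially to only one indecomposable injective, so $\sigma(y)\setminus U=\{\mathfrak p\}$. Thus $\mathfrak p$ is $\preceq$-maximal in $X\setminus U$.

Each successor step of the Gabriel filtration therefore adjoins exactly the $\preceq$-maximal remaining primes. By the ascending chain condition, the filtration exhausts $\mathcal H$. ∎

The last paragraph also proves that $\operatorname{Gdim}\mathcal H=\sup_{\mathfrak q}h(\mathfrak q)$ in $\mathbb N\cup\{\infty\}$. For open $U$, we write $\mathcal F_U$ for the torsion-free class of $\mathcal T_U$ and $t_U$ for its torsion radical.

## 3. The topology and the mutations

Put $J^0(\mathfrak p)=\Delta(\mathfrak p)$, and let $J^1(\mathfrak p)$ be the image of $\Delta(\mathfrak p)\to s(\mathfrak p)$.

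**Lemma 3.1.** *Let $V=V_{f(\mathfrak p)+1}$ and $g=f+1_V$. Then $J^1(\mathfrak p)=\tau_g^{\ge0}P(\mathfrak p)$.*

*Proof.* By (2.1), the kernel of $\Delta(\mathfrak p)\to J^1(\mathfrak p)$ lies in $\mathcal T_V\subseteq D_g^{\le-1}$. Also $D_f^{\le-1}\subseteq D_g^{\le-1}$. So the fibre of $P(\mathfrak p)\to J^1(\mathfrak p)$ lies in $D_g^{\le-1}$.

For $\mathfrak r\in V$, the group $\operatorname{Hom}(P(\mathfrak r),J^1(\mathfrak p))$ embeds in $\operatorname{Hom}(\Delta(\mathfrak r),s(\mathfrak p))$, which is zero by (S2). Hence $J^1(\mathfrak p)\in D_g^{\ge0}$ by (T2). ∎

**Lemma 3.2.** *If $\mathfrak p\subseteq\mathfrak q$ and $n=f(\mathfrak q)-f(\mathfrak p)$, then*
$$\bigl(R\Gamma_{V_{f(\mathfrak q)}}J^\varepsilon(\mathfrak p)\bigr)_{\mathfrak q}\cong N_n^\varepsilon(\mathfrak p)_{\mathfrak q}[-f(\mathfrak p)].$$
*Consequently, $U$ is $\varepsilon$-stable if and only if $\operatorname{supp}J^\varepsilon(\mathfrak p)\subseteq U$ for all $\mathfrak p\in U$.*

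*Proof.* We may assume $f(\mathfrak p)=0$. First let $\varepsilon=0$. Put $M_0=R/\mathfrak p$ and define $M_j$ by the triangle
$$\tau^{<j}R\Gamma_{V_j}M_{j-1}\to M_{j-1}\to M_j\to .$$
The first term lies in $D_f^{\le-1}$, hence so does the fibre of $M_0\to M_n$. Applying $R\Gamma_{V_j}$ to the triangle gives $R\Gamma_{V_j}M_j\cong N^0_j(\mathfrak p)$, by induction.

We claim that $R\Gamma_{V_i}M_j\in D^{\ge i}$ for $i\le j$. This is clear if $i=j$ or $j=0$. Otherwise use induction on $j$ and the triangle
$$R\Gamma_{V_j}M_j\to R\Gamma_{V_i}M_j\to L_{V_j}R\Gamma_{V_i}M_j\cong L_{V_j}R\Gamma_{V_i}M_{j-1}\to .$$
For $i>n$ we have $(R\Gamma_{V_i}M_n)_{\mathfrak q}=0$, because $\mathfrak q\notin V_i$. So $(M_n)_{\mathfrak q}\in D_f^{\ge0}$, and therefore $(M_n)_{\mathfrak q}\cong\Delta(\mathfrak p)_{\mathfrak q}$. This proves the formula for $\varepsilon=0$.

For $\varepsilon=1$, apply this case to the perversity $g$ of Lemma 3.1. We have $\{g\ge1\}=V_1$, and $\{g\ge j+1\}=V_j$ for $j\ge1$. So for $j\geq1$, the complex $N^0_{j+1}$ formed with $g$ is the complex $N^1_j$ formed with $f$. This gives the formula.

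By the formula and (S1), $\mathfrak p\to_\varepsilon\mathfrak q$ if and only if some $\mathfrak r\in\operatorname{supp}J^\varepsilon(\mathfrak p)$ satisfies $\mathfrak r\subseteq\mathfrak q$ and $f(\mathfrak r)=f(\mathfrak q)$. For such $\mathfrak r$, (2.1) gives $\mathfrak q\in\operatorname{supp}J^\varepsilon(\mathfrak r)$. The last assertion follows. ∎

**Proposition 3.3.** *For either value of $\varepsilon$, every $\varepsilon$-stable set $U$ is open.*

*Proof.* We prove $\sigma(s(\mathfrak p))\subseteq U$ for $\mathfrak p\in U$ by noetherian induction. By the induction hypothesis, $O=\{\mathfrak q\in U:\mathfrak q\supsetneq\mathfrak p\}$ is open. Write $s=s(\mathfrak p)$ and $J=J^1(\mathfrak p)$.

By Lemma 3.2 and (2.1), the cone of $J^\varepsilon(\mathfrak p)\to s$ is supported in $O$. Its $H^0_f$ is $s/J$, so $s/J\in\mathcal T_O$ by (2.2).

Let $0\ne y\subseteq s$. Since $R/\mathfrak p$ is finitely generated and $s/y$ is bounded below,
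$$\operatorname{Hom}(P(\mathfrak p),s/y)_{\mathfrak p}=\operatorname{Hom}(P(\mathfrak p),(s/y)_{\mathfrak p})=0.$$
Hence some $r\notin\mathfrak p$ kills the composite $\Delta(\mathfrak p)\to s\to s/y$, which means that $rJ\subseteq y$. As $r$ is an automorphism of $s$, the object $s/y$ is a quotient of $s/rJ\cong s/J$.

So every proper quotient of $s$ lies in $\mathcal T_O$. A nonzero map $s\to E(\mathfrak q)$ is either monic, in which case $\mathfrak q=\mathfrak p$, or factors through a proper quotient, in which case $\mathfrak q\in O$. ∎

**Proof of Theorem 1(2).** If $U$ is open and $\mathfrak p\in U$, then $J^1(\mathfrak p)\subseteq s(\mathfrak p)$ lies in $\mathcal T_U$. So $U$ is $1$-stable by Lemma 3.2. The converse is Proposition 3.3. ∎

**Proof of Theorem 1(3).** Let $U$ be $0$-stable, hence open. The function $g=f+1_U$ is a perversity, because $\mathfrak p\to_0\mathfrak q$ whenever $\mathfrak p\subseteq\mathfrak q$ and $f(\mathfrak p)=f(\mathfrak q)$. By Lemmas 3.2 and 2.2(2),
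$$\mathcal F_U=\{x\in\mathcal H:\operatorname{Hom}(\Delta(\mathfrak p),x)=0\text{ for all }\mathfrak p\in U\}.$$
Now (T2) gives $D_g^{\ge0}=\{x\in D_f^{\ge0}:H^0_fx\in\mathcal F_U\}$. So $\tau_g$ is the tilt of $\tau_f$ at $(\mathcal T_U,\mathcal F_U)$. Its heart is Grothendieck, so the pair has finite type.

Conversely, if the pair has finite type, its tilt is $\tau_g$ for some perversity $g$. The heart $\mathcal H_g$ contains $s(\mathfrak p)$ for $\mathfrak p\notin U$ and $s(\mathfrak p)[-1]$ for $\mathfrak p\in U$, so $g=f+1_U$. For $\mathfrak p\in U$ we get $P(\mathfrak p)\in D_g^{\le-1}$. Hence $\operatorname{Hom}(\Delta(\mathfrak p),\mathcal F_U)=0$ and $\Delta(\mathfrak p)\in\mathcal T_U$. By Lemma 3.2, $U$ is $0$-stable. ∎

**Example 3.4.** The transitive closure in Theorem 1(2) is needed. Let $R=k[[x,y,z,w]]$, $V_0=X$, $V_1=V(x)\cup V(y,z)$, $V_2=\{\mathfrak m\}$ and $V_3=\emptyset$. Then $0\to_1(y,z)\to_1\mathfrak m$ by (S4). But $x$ acts invertibly on $H^i_{V_1}(R)=H^{i-1}(X\setminus V_1,\mathcal O)$ for $i\ge2$. So $N^1_2(0)=0$, and $0\to_1\mathfrak m$ fails.

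## 4. Dimension

**Lemma 4.1.** *For $\mathfrak r\supseteq\mathfrak p$ and specialisation-closed $V$, the complex $(R\Gamma_VN_j^\varepsilon(\mathfrak p))_{\mathfrak r}$ lies in $D^{\le\operatorname{ht}(\mathfrak r/\mathfrak p)}$.*

*Proof.* Consider the bounded below complexes $x$ supported in $V(\mathfrak p)$ with $x_{\mathfrak r}\in D^{\le\operatorname{ht}(\mathfrak r/\mathfrak p)}$ for all $\mathfrak r\supseteq\mathfrak p$. This class contains $R/\mathfrak p$ and is closed under standard truncations. For $x$ in it, the $R_{\mathfrak r}$-module $H^i(x)_{\mathfrak r}$ has support of dimension at most $\operatorname{ht}(\mathfrak r/\mathfrak p)-i$. By (S4) and the hypercohomology spectral sequence, the class is closed under $R\Gamma_V$. ∎

**Proof of Theorem 2.** Put $\delta(\mathfrak p,\mathfrak q)=\operatorname{ht}(\mathfrak q/\mathfrak p)-f(\mathfrak q)+f(\mathfrak p)$.

*Upper bound.* Suppose $\mathfrak p\to_1\mathfrak q$ with $\mathfrak p\ne\mathfrak q$, and let $n=f(\mathfrak q)-f(\mathfrak p)$. Then $\delta(\mathfrak p,\mathfrak q)\ge1$. This is clear for $n=0$. For $n\geq1$ it follows from $N^1_n(\mathfrak p)\in D^{\ge n+1}$ and Lemma 4.1 with $V=X$. Since $\delta$ is superadditive along chains, a chain $\mathfrak p_0\prec\dots\prec\mathfrak p_r=\mathfrak q$ satisfies $r\le\delta(\mathfrak p_0,\mathfrak q)$.

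*Lower bound.* We prove the following analogue of Grothendieck's vanishing theorem by induction on $\operatorname{ht}\mathfrak q$:
$$x\in D_f^{\le0}\ \Longrightarrow\ \Gamma_{\mathfrak q}x\in D_f^{\le h(\mathfrak q)}.\tag{4.1}$$
The functors $F^i=\operatorname{Hom}(H^i_f(-),E(\mathfrak q))$ are cohomological and turn coproducts into products. Consider the triangle $\Gamma_{\mathfrak q}x\to x_{\mathfrak q}\to y$. By (S5), $y$ is a finite extension of coproducts of objects $\Gamma_{\mathfrak p}x$ with $\mathfrak p\subsetneq\mathfrak q$.

If $\mathfrak p\not\preceq\mathfrak q$, then $F^i(\Gamma_{\mathfrak p}x)=0$ for all $i$, by (2.2) for the open set $\sigma(s(\mathfrak p))$. If $\mathfrak p\prec\mathfrak q$, then $h(\mathfrak p)<h(\mathfrak q)$, and induction gives $F^i(\Gamma_{\mathfrak p}x)=0$ for $i\ge h(\mathfrak q)$. Hence $F^i(y)=0$ for $i\ge h(\mathfrak q)$.

Since $x_{\mathfrak q}\in D_f^{\le0}$, it follows that $F^i(\Gamma_{\mathfrak q}x)=0$ for $i>h(\mathfrak q)$. By Lemma 2.1(1), $H^i_f\Gamma_{\mathfrak q}x$ is supported in $\{\mathfrak q\}$. As $\operatorname{supp}\subseteq\sigma$, this object vanishes for $i>h(\mathfrak q)$. Nondegeneracy of $\tau_f$ now gives (4.1).

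Apply (4.1) to $x=P(\mathfrak p)$ with $\mathfrak p\subseteq\mathfrak q$. By Lemma 2.1(2), $\Gamma_{\mathfrak q}P(\mathfrak p)\in D^{\le f(\mathfrak q)+h(\mathfrak q)}$. By (S4), this complex has nonzero cohomology in degree $f(\mathfrak p)+\operatorname{ht}(\mathfrak q/\mathfrak p)$. Thus $\delta(\mathfrak p,\mathfrak q)\le h(\mathfrak q)$.

The formula for $\operatorname{Gdim}\mathcal H_f$ follows from the end of Section 2. ∎

For perversities that depend only on codimension, the answer is purely numerical. A *codimension function* is a map $d\colon X\to\mathbb Z$ with $d(\mathfrak q)-d(\mathfrak p)=\operatorname{ht}(\mathfrak q/\mathfrak p)$ for all $\mathfrak p\subseteq\mathfrak q$.

**Proposition 4.2.** *Let $f=\varphi\circ d$, where $d$ is a codimension function and $\varphi\colon\mathbb Z\to\mathbb Z$ is nondecreasing. Put $\psi(k)=k-\varphi(k)$. For $\mathfrak p\subseteq\mathfrak q$,*
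$$\mathfrak p\to_\varepsilon\mathfrak q\iff\psi(k)\ge\psi(d(\mathfrak p))+\varepsilon\ \text{ for all }k\text{ with }d(\mathfrak p)<k\le d(\mathfrak q).$$
*These relations are transitive, so the case $\varepsilon=1$ describes $\preceq$.*

*Proof.* Localise at $\mathfrak q$ and normalise so that $d(\mathfrak p)=\varphi(0)=0$. Write $n=f(\mathfrak q)$ and $N_j=N_j^\varepsilon(\mathfrak p)$. For $1\le j\le n$ put $c_j=\min\{k:\varphi(k)\ge j\}$ and $Y_j=R\Gamma_{V_j}N_{j-1}$. Then $V_j=\{d\ge c_j\}$, and the numerical condition says that $c_j\ge j+\varepsilon$ for $1\le j\le n$.

By (S5) and Lemma 4.1, $L_{V_j}N_{j-1}\in D^{<c_j}$. Since the $c_j$ are positive and nondecreasing, induction gives $Y_j,N_j\in D^{\le c_j}$. So if $c_j<j+\varepsilon$ for some $j$, then $N_j=0$, and hence $N_n=0$.

Suppose instead that $c_j\ge j+\varepsilon$ for all $j$. The cohomology modules of $Y_j$ have support of dimension at most $d(\mathfrak q)-c_j$. By (S4), $\Gamma_{\mathfrak q}\tau^{<j+\varepsilon}Y_j\in D^{<d(\mathfrak q)}$. Thus $H^{d(\mathfrak q)}\Gamma_{\mathfrak q}N_j$ is independent of $j\le n$. It is nonzero for $j=0$, so $N_n\neq0$. ∎

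## 5. Mutation in general

**Proof of Theorem 4.** Let $\mathcal D$ be the ambient category and $c$ the cosilting object. In this proof $H^i$ denotes cohomology with values in $\mathcal H$. We use two known facts.

First, $H^0\colon\operatorname{Prod}c\to\operatorname{Inj}\mathcal H$ is an equivalence, and $\mathcal D(x,u)=\operatorname{Hom}(H^0x,H^0u)$ for $x\in\mathcal D$ and $u\in\operatorname{Prod}c$ [AMV]. The same holds for the mutated object.

Second, let $u\in\operatorname{Prod}c$ be indecomposable. If $H^0u\in E$, then $\Theta u=u$. Otherwise there is a triangle $\Theta u\to v\to u\to$ with $v\in\operatorname{Prod}c$ and $H^0v\in\mathcal F$ [ALSV, §4].

Write $\sigma'$ for $\sigma$ computed in $\mathcal H'$. For $t\in\mathcal T$ we have $\mathcal D(t,v)=\mathcal D(t,v[1])=0$ whenever $v\in\operatorname{Prod}c$ and $H^0v\in\mathcal F$. The two facts therefore give
$$\sigma'(t[-1])=\sigma(t)\quad(t\in\mathcal T),\qquad\sigma'(y)\cap E=\sigma(y)\cap E\quad(y\in\mathcal F).\tag{5.1}$$
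We claim that
$$\sigma'(y)\cap W=\partial y\qquad(y\in\mathcal F).\tag{5.2}$$

The pair $(\mathcal F,\mathcal T[-1])$ is a torsion pair in $\mathcal H'$. The class $\mathcal T[-1]$ is also closed under quotients. Indeed, if $w$ is the cokernel of a monomorphism $t_1[-1]\to t_2[-1]$, then $H^0w\in\mathcal F$ embeds in $t_1$, so it vanishes. For $z\in\mathcal F$, rotating $z\to Qz\to Qz/z$ gives an exact sequence
$$0\to(Qz/z)[-1]\to z\to Qz\to0\quad\text{in }\mathcal H'.$$
Since $\operatorname{Ext}^1_{\mathcal H}(\mathcal T,Qz)=0$, its first term is the largest subobject of $z$ lying in $\mathcal T[-1]$.

If $z\in\mathcal F$ is a quotient of $y$ in $\mathcal H$, the kernel lies in $\mathcal F$, so $z$ is also a quotient of $y$ in $\mathcal H'$. With (5.1), this proves $\partial y\subseteq\sigma'(y)$.

Conversely, let $e\in\sigma'(y)\cap W$. Let $z'\in\mathcal F$ be the image in $\mathcal H'$ of a nonzero map $y\to\Theta e$. By (5.1), the uniform object $\Theta e$ has a nonzero subobject in $\mathcal T[-1]$, and this subobject meets $z'$. So $(Qz'/z')[-1]$ is a nonzero subobject of $\Theta e$, and $e\in\sigma(Qz'/z')$.

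Let $z$ be the image of $y\to z'$ in $\mathcal H$, and let $w$ be its kernel in $\mathcal H'$. Then $z'/z\cong H^1w\in\mathcal T$. Hence $Qz=Qz'$, and $Qz'/z'$ is a quotient of $Qz/z$. So $e\in\partial y$, which proves (5.2).

The sets $\sigma(t)$ with $t\in\mathcal T$ are exactly the open subsets of $W$. Indeed, suppose $e\in\sigma(x)\subseteq W$. Intersecting the image of a nonzero map $x\to e$ with the torsion part of $e$ gives $t_e\in\mathcal T$ with $e\in\sigma(t_e)\subseteq\sigma(x)$. So $\sigma(x)=\sigma(\bigoplus t_e)$.

Since $\mathcal H'=\mathcal F*\mathcal T[-1]$, the description of the open sets follows from (5.1) and (5.2).

(1) The sets $\partial y$ are open in $\operatorname{GSpec}\mathcal H$, and $\sigma(x)\cap E$ does not change when $x$ is divided by its torsion part. So the subspace topologies agree.

(2) The set $W$ is open after mutation. If each $e\in E$ has a subobject $y\neq0$ with $\partial y=\emptyset$, then $e\in\sigma'(y)\subseteq E$, so $E$ is open too. Conversely, if $E$ is open, then $E=\sigma(y)\cap E$ for some $y\in\mathcal F$ with $\partial y=\emptyset$. The image of a nonzero map $y\to e$ in $\mathcal H$ is then a subobject as required.

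(3) If $\mathcal H/\mathcal T$ is semi-artinian, choose $y=Qy\subseteq e$ that becomes simple in $\mathcal H/\mathcal T$. Its only torsion-free quotients are $0$ and $y$. If $Q$ is exact, take $y=e$: for a torsion-free quotient $z$ of $e=Qe$, the map $e\to Qz$ is epic, so $z=Qz$. ∎

**Example 5.1.** Let $A=\mathbb Q[[t]]$, with fraction field $K$. Let $\mathcal H$ be the category of left modules over $\begin{pmatrix}A&A/tA\\0&\mathbb Z\end{pmatrix}$, viewed as the standard heart of its derived category. Its objects are triples $(M,N,\alpha)$, where $M$ is an $A$-module, $N$ is an abelian group and $\alpha\colon N\to\operatorname{soc}M$ is additive.

The objects $(M,0)$ and the objects $(0,N)$ form two localising subcategories of Gabriel dimension $1$. They generate $\mathcal H$ under extensions, so $\operatorname{Gdim}\mathcal H=1$.

Let $\mathcal T=\{(0,N)\}$. Then $\mathcal F$ consists of the triples with $\alpha$ injective, so the pair has finite type. We have $Q(M,N,\alpha)=(M,\operatorname{soc}M,\mathrm{id})$. The set $W$ consists of $(0,\mathbb Q)$ and the $(0,\mathbb Z(p^\infty))$. The set $E=\sigma((A,0))$ is open before mutation.

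Every nonzero subobject $y$ of $e=(K,0)\in E$ has a quotient $z=(M,0)$ with $\operatorname{soc}M\cong\mathbb Q$. Then $Qz/z=(0,\mathbb Q)$, so $\partial y=W$. By Theorem 4, after mutation every neighbourhood of $e$ contains $W$. Thus **$\Theta$ is not open**.

Moreover, after mutation $e\prec(0,\mathbb Q)\prec(0,\mathbb Z(2^\infty))$. The category $\mathcal H'$ is semi-noetherian, and its Gabriel dimension is the Cantor–Bendixson rank of its spectrum [HPV, Thm. A(1) and §1.4]. So $\operatorname{Gdim}\mathcal H'\ge2>\operatorname{Gdim}\mathcal H$.

## 6. Openness and locally noetherian hearts

We return to $\mathcal H=\mathcal H_f$. The following lemma isolates a localisation argument from [HPV, §3.4].

**Lemma 6.1.** *Let $U$ and $W$ be open, with $\mathcal T_W$ of finite type. If $y\in\mathcal F_W$, then $y/t_Uy\in\mathcal F_W$.*

*Proof.* Otherwise, by Lemma 2.2(3), $y/t_Uy$ has a nonzero subobject $z\in\mathcal T_W$ that embeds in some $s(\mathfrak q)$. Then $\mathfrak q\in W\setminus U$, and $s(\mathfrak q)=z_{\mathfrak q}$ embeds in $(y/t_Uy)_{\mathfrak q}$. The support of $(t_Uy)_{\mathfrak q}$ misses $V(\mathfrak q)$, so by (S2) this embedding lifts to $y_{\mathfrak q}$.

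But $\mathcal F_W=\mathcal H_f\cap\mathcal H_{f+1_W}$ is closed under localisation, so $y_{\mathfrak q}\in\mathcal F_W$. This contradicts $s(\mathfrak q)\in\mathcal T_W$. ∎

**Proof of Theorem 1(4).** Consider the mutation at $\mathcal T_W$, and put $g=f+1_W$. Define a permutation $\theta$ of $X$ by $\Theta E_f(\mathfrak p)=E_g(\theta\mathfrak p)$. By (5.1), $\operatorname{Hom}(s_g(\mathfrak p),\Theta E_f(\mathfrak p))\ne0$, so $\mathfrak p\subseteq\theta\mathfrak p$. The chain $(\theta^n\mathfrak p)_n$ stabilises and $\theta$ is injective, so $\theta\mathfrak p=\mathfrak p$.

Let $U$ be open for $f$, and let $\mathfrak p\in U$. We must show that $\sigma'(s_g(\mathfrak p))\subseteq U$. By (5.1) and (5.2), it suffices to show that $\partial s_f(\mathfrak p)\subseteq U$ when $\mathfrak p\notin W$.

Let $z\in\mathcal F_W$ be a quotient of $s_f(\mathfrak p)$, so that $z\in\mathcal T_U$. The object $Qz/t_U(Qz)$ lies in $\mathcal F_W$ by Lemma 6.1. It is also a quotient of $Qz/z\in\mathcal T_W$, so it is zero. Hence $Qz\in\mathcal T_U$ and $\sigma(Qz/z)\subseteq U$. ∎

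**Proof of Theorem 3.** The implications (d)⇒(a)⇒(b) are standard [Ga]. For the others, let $\mathcal M_a$ be the class of modules $M$ with $R\Gamma_{V_{a+1}}M[-a]\in D_f^{\le-1}$. Condition (c) at $\mathfrak p$ says that $R/\mathfrak p\in\mathcal M_{f(\mathfrak p)}$. The class $\mathcal M_a$ is closed under extensions and direct limits, and contains $R/\mathfrak q$ for $\mathfrak q\in V_{a+1}$. Prime filtrations therefore give:

(∗) If $Z\subseteq V_a$ is specialisation-closed and (c) holds at all primes of $Z$, then $\operatorname{Mod}_ZR\subseteq\mathcal M_a$.

*(b)⇒(c).* By noetherian induction, assume that (c) holds at all primes strictly containing $\mathfrak p$. Put $a=f(\mathfrak p)$, $V=V_{a+1}$, $g=f+1_V$ and $U=V(\mathfrak p)\cap X_a$.

Let $\mathfrak q\in U$. By (∗), $k(\mathfrak q)/(R/\mathfrak q)\in\mathcal M_a$. Since $R\Gamma_Vk(\mathfrak q)=0$, we get $R\Gamma_VP(\mathfrak q)\in D_f^{\le0}$. Being supported in $V$, this complex lies in $D_g^{\le-1}$. On the other hand, $L_VP(\mathfrak q)$ is supported in $U$ and lies in $D_g^{\ge0}$ by Lemma 2.1(2). Lemma 3.1 gives $J^1(\mathfrak q)=L_VP(\mathfrak q)$.

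So $U$ is $1$-stable, hence open. By (b) it is $0$-stable, and so $\Delta(\mathfrak p)$ is supported in $U$. By (2.1), the fibre of $P(\mathfrak p)\to\Delta(\mathfrak p)$ is supported in $V$. By (S2), this fibre is $R\Gamma_VP(\mathfrak p)$, which therefore lies in $D_f^{\le-1}$. This is (c) at $\mathfrak p$.

*(c)⇒(d).* By (c) and Lemma 2.1(2), $\Delta(\mathfrak p)=L_{V_{f(\mathfrak p)+1}}P(\mathfrak p)$, which is supported in $X_{f(\mathfrak p)}$. So each $X_n$ and each $X\setminus X_n$ is $0$-stable. Their torsion-free classes intersect in $0$, by Lemma 2.2(3). Lemma 6.1 then shows that $x/t_{X_n}x\in\mathcal T_{X\setminus X_n}$ for all $x\in\mathcal H$.

Thus $x/\sum_nt_{X_n}x$ has empty support and is zero. Since the $X_n$ are disjoint, the sum is direct and there are no nonzero maps between different $\mathcal T_{X_n}$. Hence
$$\mathcal H\simeq\prod_n\mathcal T_{X_n}.\tag{6.1}$$

To identify a factor, we may assume $n=0$. Write $L=L_{V_1}$. The quotient $\operatorname{Mod}_{V_0}R/\operatorname{Mod}_{V_1}R$ is equivalent to the category $\mathcal C$ of modules $M\in\operatorname{Mod}_{V_0}R$ with $R\Gamma_{V_1}M\in D^{\ge2}$ [Ga, Ch. III]. For $M\in\mathcal C$, we have $LM\in\mathcal T_{X_0}$ by (∗) and Lemma 2.1(2). The functor $L$ is fully faithful on $\mathcal C$, because
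$$\operatorname{Hom}(LM,LM')=\operatorname{Hom}(M,LM')=\operatorname{Hom}(M,H^0LM')=\operatorname{Hom}(M,M').$$
If $x\in\mathcal T_{X_0}$, then $x\in D^{\ge0}$, and $\tau^{\ge1}x$ is supported in $V_1$ by (T1). So $(\tau^{\ge1}x)[-1]\to H^0x\to x$ is the localisation triangle of $H^0x$. Hence $H^0x\in\mathcal C$ and $x\cong LH^0x$. This proves (d).

*Derived equivalences.* Suppose $D(\mathcal G)\simeq D(R)$ with $\mathcal G$ locally noetherian. The standard t-structure of $D(\mathcal G)$ is nondegenerate and smashing with Grothendieck heart, so it corresponds to some $\tau_f$. Then (6.1) holds. Since $\operatorname{Hom}(x,y[i])=\operatorname{Ext}^i_{\mathcal G}(x,y)$, these groups vanish for $x$ and $y$ in different factors.

For $\mathfrak p\subseteq\mathfrak q$ there is a nonzero map $E_R(R/\mathfrak p)\to E_R(R/\mathfrak q)$ of injective modules. Shifts of these modules lie in $\mathcal T_{X_{f(\mathfrak p)}}$ and $\mathcal T_{X_{f(\mathfrak q)}}$, so $f(\mathfrak p)=f(\mathfrak q)$. Thus $f$ is constant on connected components, and $\mathcal G\simeq\mathcal H_f\simeq\operatorname{Mod}R$. ∎
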